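\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[all]{xy}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\T}{\mathcal{T}}
\newcommand{\Orb}{\mathcal{O}}
\newcommand{\Perf}{\mathsf{Perf}}
\newcommand{\IP}{\mathsf{IndPerf}}
\newcommand{\Dqc}{\mathsf{D}_{\mathrm{qc}}}
\newcommand{\Db}{\mathsf{D}^b}
\newcommand{\Dcoh}{\mathsf{D}^b_{\mathrm{coh}}}
\newcommand{\RR}{\mathsf{R}}
\newcommand{\LL}{\mathsf{L}}
\newcommand{\Kos}{\mathsf{K}}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\fin}{\mathrm{fin}}
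\newcommand{\red}{\mathrm{red}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spc}{Spc}
\DeclareMathOperator{\Tho}{Tho}
\DeclareMathOperator{\Tel}{Tel}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator*{\colim}{colim}

\title[The telescope conjecture in positive and mixed characteristic]{The telescope conjecture for algebraic stacks in positive and mixed characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We show that the telescope conjecture for ind-perfect complexes on a regular algebraic stack, or on a closed substack of one, can be checked on residual gerbes. We then prove it when the stabilizers are affine and, in positive characteristic, their smooth connected unipotent subgroups are commutative. This covers the rational representations of $\Ga$ and $\mathrm{SL}_2$, and the moduli of rank two bundles and of prestable curves.
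\end{abstract}
\maketitle

\section*{Introduction}
The telescope conjecture for a tensor triangulated category $\T$ asserts that its smashing tensor ideals are generated by compact objects. Write $\mathbb{T}(\T^c)$ for the thick tensor ideals of compact objects and $\mathbb{S}(\T)$ for the smashing tensor ideals. The conjecture then says that inflation $\mathsf{I}\colon \mathbb{T}(\T^c)\to\mathbb{S}(\T)$ and contraction $\mathsf{C}\colon\mathbb{S}(\T)\to\mathbb{T}(\T^c)$ are mutually inverse. Neeman proved it for noetherian rings \cite{Nee92}, Balmer--Favi for noetherian schemes \cite{BF11}, and Antieau for certain stacks \cite{Ant14}. Hall--Rydh proved it for $\Dqc(X)$ when $X$ is a noetherian algebraic stack satisfying the Thomason condition \cite{HR17b}.

In positive characteristic, the Thomason condition is restrictive. As soon as one stabilizer contains $\Ga$, the category $\Dqc(X)$ is not compactly generated \cite{HNR19}. For example, $\Dqc(B\Ga)$ has no non-zero compact object. Even for a finite $p$-group, the compact objects form only a small part of $\Perf(X)$.

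There is always a compactly generated category with the perfect complexes as its compact objects, namely
\[
\IP(X)=\Ind(\Perf(X)).
\]
It agrees with $\Dqc(X)$ if $X$ is concentrated and satisfies the Thomason condition. If $X$ is regular, it is the category of ind-coherent sheaves. For an affine algebraic group $G$, the category $\IP(BG)$ is the homotopy category of injective rational $G$-modules.

For finite $G$, the telescope conjecture for $\IP(BG)$ follows from the stratification theorems of modular representation theory. These are due to Benson--Iyengar--Krause for finite groups \cite{BIK11}, and to them and Pevtsova for finite group schemes \cite{BIKP18}. See \cite{BBIKP,Gom25} for noetherian bases. These proofs depend on the cohomology ring being noetherian. For $G=\Ga$, the cohomology contains a polynomial ring in infinitely many variables, and the Balmer spectrum is not noetherian. Friedlander has developed support theories for such groups \cite{Fri15,Fri21}, but we know of no earlier case of the telescope conjecture for a group containing $\Ga$ in positive characteristic.

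Consider the following condition on an affine group scheme $G$ of finite type over a field $k$:
\begin{itemize}
\item[$(*)$] either $k$ has characteristic zero, or every smooth connected unipotent subgroup of $G_{\bar k}$ is commutative.
\end{itemize}
It places no restriction on the component group or on the infinitesimal structure of $G$. Our first result is the following.

\begin{maintheorem}\label{main:equivariant}
Let $G$ be an affine group scheme of finite type over a field, satisfying $(*)$. Let $V$ be a quasi-projective scheme with a linearizable action of $G$. Then there are mutually inverse maps
\[
\xymatrix@C1.6pc{\Tho(\Spc\Perf^G(V)) \ar@<.5ex>[r] & \mathbb{T}(\Perf^G(V)) \ar@<.5ex>[l] \ar@<.5ex>[r]^-{\mathsf{I}} & \mathbb{S}(\Ind\Perf^G(V)). \ar@<.5ex>[l]^-{\mathsf{C}}}
\]
\end{maintheorem}

The bijection on the left, with the Thomason subsets of the spectrum, is Balmer's \cite{Bal05}. The new assertion is the one on the right. It is a special case of a theorem about stacks, which allows mixed characteristic and assumes neither the Thomason condition nor the resolution property.

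\begin{maintheorem}\label{main:stack}
Let $X$ be a closed substack of a regular noetherian algebraic stack. If the stabilizers of $X$ are affine and satisfy $(*)$, then every smashing tensor ideal of $\IP(X)$ is generated by perfect complexes.
\end{maintheorem}

Theorem~\ref{main:stack} applies to the following stacks:
\begin{enumerate}
\item[(a)] regular noetherian stacks whose stabilizers are finite, or affine of dimension at most one, or affine and commutative;
\item[(b)] quotients of regular noetherian schemes by products of copies of $\mathrm{GL}_2$, $\mathrm{SL}_2$, $\mathrm{PGL}_2$, $\Ga$ and $\Gm$;
\item[(c)] quasi-compact open substacks of the stack of rank two vector bundles on a smooth projective curve over any field; and
\item[(d)] quasi-compact open substacks of the stack $\mathfrak{M}_{g,n}$ of prestable curves over $\mathbb{Z}$, for $(g,n)\neq(1,0)$.
\end{enumerate}

The passage from groups to stacks is provided by a pointwise criterion, in which the stabilizers are arbitrary.

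\begin{maintheorem}\label{main:gerbes}
Let $X$ be a closed substack of a regular noetherian algebraic stack. If the telescope conjecture holds for $\IP(\mathcal{G})$ for every residual gerbe $\mathcal{G}$ of $X$, then it holds for $\IP(X)$.
\end{maintheorem}

This may be compared with Antieau's \'etale local-global principle \cite{Ant14}. For finite stabilizers, reduction to fibres has been used by Lau for thick ideals \cite{Lau26} and in \cite{BIKP22,BBIKP} for stratification.

We have not been able to remove $(*)$. In particular, the case of $\mathrm{SL}_3$ in positive characteristic remains open. Remark~\ref{R:open} indicates the one place where the condition is used.

Hall--Rydh descend the conjecture from a presentation by an affine scheme. That is not possible here, since pullback to a presentation is not conservative on $\IP(X)$. Our proof has three parts. First, the conjecture glues along finite localizations (\S\ref{S:gluing}), which leads to Theorem~\ref{main:gerbes}. Second, we treat commutative unipotent groups by cutting their spectra with noetherian slices (\S\ref{S:commutative}). The group law is used to show that a generic slice loses no information. Some such input is needed, since the conjecture fails for certain quotients of infinite polynomial rings \cite{Kel94}. Third, for a non-commutative unipotent group we apply Steenrod operations to the commutator pairing, as in Serre's theorem on products of Bocksteins \cite{Ser65}. The resulting relations let us descend from an action on affine space without fixed points, and Theorem~\ref{main:gerbes} then allows an induction on the group (\S\S\ref{S:commutators}--\ref{S:main}).

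\subsection*{Assumptions and conventions}
For algebraic stacks we follow \cite{Stacks}. Noetherian stacks are quasi-compact and quasi-separated. Subgroups are closed subgroup schemes. Every tensor triangulated category $\T$ below is the ind-completion of a small rigid symmetric monoidal stable $\infty$-category, and colimits are taken there. A \emph{geometric} functor $F$ is a symmetric monoidal functor that preserves colimits. Its right adjoint $F_*$ preserves colimits and satisfies the projection formula. We write $\pi_*M=\Hom^*(1,M)$.

\section{Idempotents}
In this section, we fix notation and recall what we need from \cite{BF11} and \cite[\S\S1--4]{HR17b}.

An \emph{idempotent} of $\T$ is a morphism $1\to L$ that becomes invertible after tensoring with $L$. We say that $L$ \emph{kills} an object $M$ if $M\otimes L=0$. Sending $L$ to the objects that it kills identifies idempotents with smashing tensor ideals. There is no non-zero map from an object killed by $L$ to one of the form $N\otimes L$. We set $e_L=\fib(1\to L)$. An idempotent is \emph{finite} if its ideal is generated by compact objects, and $\T$ is \emph{telescoping} if all its idempotents are finite.

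The compact objects killed by $L$ determine a finite idempotent $L^\fin$. We set
\[
d(L)=\fib(L^\fin\to L)=e_L\otimes L^\fin .
\]
The objects $M$ such that $M\otimes d(L)=0$ for every idempotent $L$ form a localizing tensor ideal $\Tel(\T)$. Thus $\T$ is telescoping if and only if $1\in\Tel(\T)$.

Let $f$ be a finite idempotent. It is a filtered colimit of compact objects $r$ under $1$ such that $f\to r\otimes f$ is invertible. The \emph{finite localization} $\T_f=f\otimes\T$ is again of the kind that we consider. If $w$ is compact in $\T_f$, then $w\oplus w[1]\simeq x\otimes f$ for some $x\in\T^c$. The idempotents of $\T_f$ are the idempotents $L$ of $\T$ with $L\otimes f\simeq L$, and by the previous sentence $L^\fin$ is the same in both categories. In particular, finite localizations of telescoping categories are telescoping.

For morphisms $a_i\colon 1\to\ell_i$ with invertible targets, we write
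\[
\Kos(a_1,\dots,a_n)=\cone(a_1)\otimes\dots\otimes\cone(a_n).
\]
Each $a_i^2$ acts as zero on this object. We write $\T[a^{-1}]$ for the finite localization that kills $\Kos(a)$.

The following is a variant of \cite[Thm.~4.1]{HR17b}.

\begin{lemma}\label{L:rigid}
Let $F\colon\T\to\T'$ be geometric. Let $L$ and $L'$ be idempotents of $\T$ such that $FL\simeq FL'$ as idempotents. Then the maps $L\to L\otimes L'\leftarrow L'$ become invertible after tensoring with any object of the localizing tensor ideal generated by $F_*1$.
\end{lemma}
\begin{proof}
The fibres are $L\otimes e_{L'}$ and $e_L\otimes L'$. The functor $F$ sends both to zero, so the projection formula applies.
\end{proof}

\section{Gluing and descent}\label{S:gluing}
We now give two ways of producing objects of $\Tel(\T)$. The first is a tensor analogue of Efimov's result on extensions of compactly generated categories \cite[Prop.~3.3]{Efi24}. Its splitting argument is close to the one behind the Tate intermediate value theorem of Balmer--Sanders \cite{BS25}.

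\begin{lemma}[Gluing]\label{L:gluing}
Let $f$ be a finite idempotent with $e_f\in\Tel(\T)$. If $M\otimes f\in\Tel(\T_f)$, then $M\in\Tel(\T)$.
\end{lemma}
\begin{proof}
Let $L$ be an idempotent. We claim that $(L\otimes f)^\fin=L^\fin\otimes f$. Let $x$ be a compact object killed by $L\otimes f$, and put $\bar x=x\otimes L^\fin$. We must show that $\bar x\otimes f=0$. Consider the triangle
\[
\bar x\otimes e_f\to\bar x\to\bar x\otimes f\to \bar x\otimes e_f[1].
\]
Since $e_f\in\Tel(\T)$, the first term is $x\otimes e_f\otimes L$. The third term is killed by $L$. So the last map is zero, and $\bar x\otimes f$ is a direct summand of $\bar x$. It is therefore a compact object of $\T_{L^\fin}$ killed by $L$. Such an object is zero, which proves the claim.

It follows that $d(L)\otimes f=d(L\otimes f)$. Hence $M\otimes d(L)$ vanishes after tensoring with $f$ and after tensoring with $e_f$.
\end{proof}

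The second extends descent along compact descendable algebras \cite[\S10]{BCHNPS}. We shall apply it to morphisms that are not proper.

\begin{lemma}[Descent]\label{L:descent}
Let $F\colon\T\to\T'$ be geometric and let $w\in\Tel(\T')$. If $F_*(w\otimes y)$ is compact for every compact $y$, then $F_*w\in\Tel(\T)$.
\end{lemma}
\begin{proof}
Let $L$ be an idempotent of $\T$. If $y$ is compact and killed by $FL$, then $F_*(w\otimes y)$ is compact and killed by $L$, hence by $L^\fin$. The object $e'=e_{(FL)^\fin}$ is a colimit of such $y$, so $F_*(w\otimes e')\otimes L^\fin=0$. Since $w\in\Tel(\T')$, we have $w\otimes e'\simeq w\otimes Fe_L$. Thus $F_*w\otimes e_L\otimes L^\fin=0$.
\end{proof}

\begin{corollary}\label{C:koszul}
If $\Kos(a_1,\dots,a_n)\in\Tel(\T)$ and every $\T[a_i^{-1}]$ is telescoping, then $\T$ is telescoping.
\end{corollary}
\begin{proof}
By induction, it is enough to show that $z=\Kos(a_1,\dots,a_{n-1})$ lies in $\Tel(\T)$. Let $\T_f$ be the finite localization that kills $z\otimes\Kos(a_n)$. In $\T_f$, the map $a_n$ is invertible on $z$. So the localization $F\colon\T_f\to\T_f[a_n^{-1}]$ satisfies $F_*(Fz\otimes Fx)\simeq z\otimes x$ for all $x$. Its target is telescoping. By Lemma~\ref{L:descent} we have $z\otimes f\in\Tel(\T_f)$, and Lemma~\ref{L:gluing} finishes the proof.
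\end{proof}

\section{Reduction to residual gerbes}
Let $X$ be a noetherian algebraic stack. Let $\Psi\colon\Dqc(X)\to\IP(X)$ be the restricted Yoneda functor, which is right adjoint to the natural functor in the other direction. It is the identity on perfect complexes, and by adjunction it commutes with pushforward. It also commutes with filtered colimits that are uniformly bounded below, because cohomology does \cite[Lem.~1.2]{HR17a}.

For a closed subset $Z\subseteq|X|$, let $\Perf_Z(X)$ denote the perfect complexes supported on $Z$, and let $f_Z$ be the associated finite idempotent. Let $u_Z\colon X\setminus Z\to X$ be the inclusion.

\begin{lemma}\label{L:open}
Let $\iota\colon X\to M$ be a closed immersion, with $M$ regular and noetherian. Then $f_Z$ is a sequential colimit of perfect complexes $c_n$, of Tor-amplitude in degrees $\geq0$, whose colimit in $\Dqc(X)$ is $\RR u_{Z*}\Orb$. Consequently:
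\begin{enumerate}
\item $x\otimes f_Z\simeq\Psi(\RR u_{Z*}u_Z^*x)$ for $x\in\Perf(X)$; and
\item $f_{Z_1}\otimes f_{Z_2}$ kills $\Perf_{Z_1\cup Z_2}(X)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $I\subseteq\Orb_M$ be an ideal defining $Z$. Its powers are perfect complexes. Set $c_n=\LL\iota^*(I^n)^\vee$, where the dual is derived. The bound on the Tor-amplitude is clear. The colimit in $\Dqc(X)$ is $\RR u_{Z*}\Orb$, by the usual formula for local cohomology on $M$ and base change. Thus the colimit in $\IP(X)$ is $\Psi(\RR u_{Z*}\Orb)$, which is right orthogonal to $\Perf_Z(X)$. The fibres of the maps $1\to c_n$ lie in $\Perf_Z(X)$, so this colimit is $f_Z$.

For (1) and (2), apply the same reasoning to the systems $x\otimes c_n$ and $x\otimes c_{1,n}\otimes c_{2,n}$, which are uniformly bounded below.
\end{proof}

We recall some standard facts. An integral noetherian stack $Z$ has a dense open substack that is a gerbe over an integral affine scheme \cite[Tag~06RC]{Stacks}. The generic fibre of this gerbe is the residual gerbe $\mathcal{G}$ at the generic point of $Z$. It is smooth over a field, so $\Perf(\mathcal{G})=\Dcoh(\mathcal{G})$. This category is the Verdier quotient of $\Dcoh(Z)$ by the complexes that vanish generically.

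\begin{proof}[Proof of Theorem~\ref{main:gerbes}]
Let $\iota\colon X\to M$ be a closed immersion into a regular noetherian stack, and put $\T=\IP(X)$. We prove that $\Perf_Z(X)\subseteq\Tel(\T)$ by noetherian induction on $Z$. By Lemma~\ref{L:open}(2), we may assume that $Z$ is irreducible. Give it the reduced structure, and let $g\colon\mathcal{G}\to X$ be the residual gerbe at its generic point.

Put $f=\colim f_{Z'}$, where $Z'$ runs over the proper closed subsets of $Z$. By induction, $e_f\in\Tel(\T)$. By Lemma~\ref{L:gluing}, it suffices to prove that $z\otimes d(L)=0$ for all $z\in\Perf_Z(X)$ and all idempotents $L$ of $\T_f$.

We first show that
\begin{equation}\label{E:conservative}
N\in\T_f,\quad g^*N=0,\quad z\in\Perf_Z(X)\quad\Longrightarrow\quad N\otimes z=0.
\end{equation}
Consider the exact functor $\Phi=\colim_{Z'}\Psi\RR u_{Z'*}u_{Z'}^*\colon\Dcoh(X)\to\T$. By Lemma~\ref{L:open}(1), $\Phi(z)=z\otimes f$. For a coherent $\Orb_Z$-module $\mathcal{F}$, we have $\Phi(\mathcal{F})=g_*(\mathcal{F}|_{\mathcal{G}})$. The complex $z$ is a finite extension of shifts of such modules. So $z\otimes f$ is a finite extension of objects in the image of $g_*$, and \eqref{E:conservative} follows from the projection formula.

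It remains to prove that $g^*d(L)=0$. The idempotent $g^*L$ is finite by hypothesis. So we must show that every $y\in\Perf(\mathcal{G})$ killed by $g^*L$ is killed by $g^*L^\fin$. Extend the unit $1\to y\otimes y^\vee$ to a morphism $\Orb_Z\to\tilde y$ in $\Dcoh(Z)$. Let $h\colon Z\to M$ be the inclusion and set
\[
w=\LL\iota^*h_*\tilde y.
\]
Since $M$ is regular, $w\in\Perf_Z(X)$.

The functor $\LL h^*h_*$ is given by the bimodule $\Orb_Z\otimes^{\LL}_{\Orb_M}\Orb_Z$. This has finitely many homology sheaves, and on each of them the two actions of $\Orb_Z$ agree. Hence $g^*w=(\LL h^*h_*\tilde y)|_{\mathcal{G}}$ lies in the thick tensor ideal generated by $y$. So $g^*(w\otimes L)=0$. Applying \eqref{E:conservative} with $z=w^\vee$ gives $w\otimes L=0$, and thus $w\otimes L^\fin=0$.

Finally, the map $\Orb_M\to h_*\tilde y$ and the counit factor the unit as $1\to g^*w\to y\otimes y^\vee$. So the unit vanishes after tensoring with $g^*L^\fin$, that is, $g^*L^\fin$ kills $y$.
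\end{proof}

Residual gerbes may be replaced by classifying stacks of geometric stabilizers.

\begin{lemma}\label{L:closure}
Let $\mathcal{G}$ be a noetherian gerbe over a field $k$. If $\IP(\mathcal{G}_{\bar k})$ is telescoping, then so is $\IP(\mathcal{G})$.
\end{lemma}
\begin{proof}
Let $h\colon\mathcal{G}_{\bar k}\to\mathcal{G}$ be the projection, $L$ an idempotent, and $y$ a compact object killed by $h^*L$. As $y$ is defined over a finite extension of $k$, the object $h_*(y\otimes y^\vee)$ is a direct sum of compact objects. It is killed by $L$, hence by $L^\fin$. By adjunction $\pi_*(y\otimes y^\vee\otimes h^*L^\fin)=0$, so $h^*L^\fin$ kills $y$. Thus $h^*d(L)=0$. Since $1$ is a summand of $h_*1$, we get $d(L)=0$.
\end{proof}

\section{Commutative unipotent groups}\label{S:commutative}
From now on, fields have characteristic $p>0$ unless we say otherwise.

Let $A$ be a commutative unipotent group scheme of finite type over an algebraically closed field $k$. Its Cartier dual is a connected formal group killed by a power of Frobenius. By the Dieudonn\'e--Cartier theorem \cite[VII$_{\mathrm B}$, 5.2.2]{SGA3}, the profinite algebra $\Orb(A)^*$ is therefore a completed tensor product of algebras $k[x_i]/(x_i^{q_i})$, where each $q_i>1$ is a power of $p$. There are at most countably many factors. We first study such algebras.

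\subsection{Points and slices}
Fix a field $K$ and powers $q_1,q_2,\ldots>1$ of $p$. Make
\[
\Lambda_N=K[x_1,\dots,x_N]/(x_1^{q_1},\dots,x_N^{q_N})
\]
a Hopf algebra by declaring the $x_i$ to be primitive. Put
\[
\T_N=\Ind\Db(\Lambda_N\text{-mod}),\qquad \T_\infty=\Ind\bigl(\colim_N\Db(\Lambda_N\text{-mod})\bigr),
\]
where the transition functors are inflations. An object or a morphism has \emph{level} $N$ if it comes from $\T_N$. These categories are generated by their units.

In $\T_\infty$, the ring $\pi_*1$ is free over $S=K[y_1,y_2,\dots]$, where $y_i$ is the class of degree $2$ dual to the relation $x_i^{q_i}$. It is generated over $S$ by classes of degree $1$ whose squares lie in $S$. For a compact object $z$, let $V(z)\subseteq\Spec S$ be the support of $\pi_*z$. If $z$ has level $N$, then $V(z)$ is cut out by homogeneous elements of $S_N=K[y_1,\dots,y_N]$.

As an algebra, $\Lambda_N$ is the group algebra of a finite abelian $p$-group. So the following results of Benson--Iyengar--Krause apply (\cite{BIK11}; see also \cite[\S9]{BHS23}).
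\begin{enumerate}
\item[(B1)] The localizing subcategories of $\T_N$ correspond to the sets of homogeneous primes of $S_N$. The minimal ones are generated by the objects $\varGamma_{\mathfrak p}1$.
\item[(B2)] The category $\T_N$ is telescoping.
\item[(B3)] A compact object $z$ lies in the thick subcategory generated by a compact object $z'$ if and only if $V(z)\subseteq V(z')$.
\end{enumerate}
Statement (B3) passes at once to $\T_\infty$.

A \emph{point} is a sequence $c=(c_i)$ in an extension field $E$ of $K$. Restriction along $u\mapsto\sum c_ix_i^{q_i/p}$ defines a geometric functor
\[
\rho_c\colon\T_\infty\to\mathsf{StMod}(E[u]/(u^p)).
\]
These are the functors that define rank varieties; compare \cite{Fri15} for $\Ga$. The target has no idempotents besides $0$ and $1$. We have $\rho_c(y_i)=c_i^pt$, where $t$ is invertible of degree $2$. Let $[c]\in\Spec S$ be the kernel of $y_i\mapsto c_i^p$. Every prime has this form. For compact $z$,
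\begin{equation}\label{E:support}
\rho_cz\neq0\iff[c]\in V(z).
\end{equation}
This is clear for Koszul objects, and the general case follows from (B3). It implies that $\rho_c\varGamma_{\mathfrak p}1\neq0$ when $[c]=\mathfrak p$. So (B1) gives
\begin{equation}\label{E:dade}
\text{the functors $\rho_c$ are jointly conservative on $\T_N$.}
\end{equation}

For a morphism $a\colon1\to x$ of compact objects, put $D(a)=\{[c]:\rho_c(a)\neq0\}$. Suppose that $a$ has level $N$. Represent it by an invariant cycle in a bounded complex of finite-dimensional $\Lambda_N$-modules. Then $\pi_*\rho_cx$ is the homology of a $2$-periodic complex of finite-dimensional vector spaces, whose differential is polynomial in $c_1,\dots,c_N$, and $a$ is a fixed cycle in it. Thus $D(a)$ is well defined, and is the preimage of a constructible subset of $\Spec S_N$. It is stable under scaling. So its closure $Z(a)$ is cut out by homogeneous elements of $S_N$.

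Finally, restriction along $u\mapsto\sum_{i>N}c_ix_i^{q_i/p}$ defines the \emph{slice}
\[
\sigma_{N,c}\colon\T_\infty\to\Ind\Db\bigl((\Lambda_N\otimes_K E[u]/(u^p))\text{-mod}\bigr).
\]
Its target is a category of the form $\T_{N+1}$ over $E$. For a point $(b,s)=(b_1,\dots,b_N,s)$ of the target, the composite $\rho_{(b,s)}\sigma_{N,c}$ is the functor attached to the point $(b_1,\dots,b_N,sc_{N+1},sc_{N+2},\dots)$.

\subsection{Generic slices}
We say that a morphism $a\colon 1\to x$ \emph{dies in} an idempotent $L$ if its image in $\pi_*(x\otimes L)$ is zero. The second half of the next proof is modelled on the coaction argument of Broto--Henn \cite{BH93}.

\begin{lemma}\label{L:generic}
Let $N<N'$. Let $a\colon1\to x$ be a morphism in $\T_N^c$ and let $L$ be an idempotent of $\T_{N'}$. Let $\sigma=\sigma_{N,c}$, where $c_{N+1},\dots,c_{N'}$ are algebraically independent over $K$. If $\sigma(a)$ dies in $\sigma L$, then $a$ dies in $L$.
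\end{lemma}
\begin{proof}
We regard $\sigma$ as a functor on $\T_{N'}$. Write $\Lambda_{N'}=\Lambda_N\otimes\Lambda'$ and put
\[
\T'=\Ind\Db(\Lambda'\text{-mod}),\quad H=\Ext^*_{\Lambda'}(K,K),\quad S'=K[y_{N+1},\dots,y_{N'}].
\]
Let $m\in Q=\pi_*(x\otimes L)$ be the image of $a$.

We first find a non-zero homogeneous $h\in H$ with $hm=0$. The object $\sigma_*1$ is a coinduced module, and it is inflated from an object $R\in\T'$ with $\pi_*R=\Ext^*_{E[u]/(u^p)}(E,E)$. By hypothesis, $m$ maps to zero in $\pi_*(x\otimes L\otimes R)$. By algebraic independence, $S'\to\pi_*R$ is injective.

Let $\Sigma$ be the set of non-zero homogeneous elements of $S'$. The ring $\Sigma^{-1}H$ is an exterior algebra on finitely many generators over a graded field. So it is an injective cogenerator for its own graded modules, and it is injective as a graded $H$-module. Since $1\neq0$ in $\Sigma^{-1}\pi_*R$, there is a homogeneous $H$-linear map $\theta\colon\pi_*R\to\Sigma^{-1}H$ with $\theta(1)\neq0$. The natural map
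\[
\Hom^*_{\T'}(-,\Sigma^{-1}1)\to\Hom^*_H(\pi_*(-),\Sigma^{-1}H)
\]
is a map of cohomology theories that is invertible on $1$, hence everywhere. So $\theta$ is induced by a morphism from $R$ to a shift of $\Sigma^{-1}1$. It follows that $\theta(1)m=0$ in $\Sigma^{-1}Q$. Clearing denominators gives $h$.

We now deduce that $m=0$. There are two Hopf maps $\Lambda_{N'}\otimes\Lambda'\to\Lambda_{N'}$, given by multiplication and by the augmentation of $\Lambda'$. Let $\mu$ and $\epsilon$ be the corresponding restriction functors. They agree on $\T_N$, and they agree after further restriction to $\Lambda_{N'}\otimes K$.

Let $n$ be the degree of $h$. Let $z$ be the part in degrees $\leq n$ of the minimal injective resolution of $K$ over the new factor $\Lambda'$, with its canonical map $1\to z$. By Lemma~\ref{L:rigid}, there is an isomorphism $\mu L\otimes z\simeq\epsilon L\otimes z$ under $z$. Applying $\mu$ to the relation $hm=0$, we see that $\mu(h)\in H\otimes H$ annihilates
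\[
m\otimes1\in\pi_*(x\otimes\epsilon L\otimes z)=Q\otimes_K(H/H^{>n}).
\]
The component of $\mu(h)$ in $H\otimes H^n$ is $1\otimes h$. Hence $m\otimes h=0$, and so $m=0$.
\end{proof}

\begin{theorem}\label{T:infinite}
The category $\T_\infty$ is telescoping.
\end{theorem}
\begin{proof}
Let $L$ be an idempotent. Let $\mathcal{I}$ be the collection of morphisms $a\colon1\to x$, with $x$ compact, that die in $L$. The closed sets $Z(a)$, for $a\in\mathcal{I}$, form a directed family. Let $Y$ be their union. Let $f_a$ be the finite idempotent associated with the compact objects $z$ such that $V(z)\subseteq Z(a)$, and put $f=\colim f_a$. Each $f_a$ has finite level. We show that $L\simeq f$. Write $1\to L$ as a filtered colimit of maps $b_\alpha\colon1\to r_\alpha$ with $r_\alpha$ compact.

\emph{Step 1: $\rho_cL=0$ if and only if $[c]\in Y$.}
If $\rho_cL=0$, then $\rho_c(b_\alpha)=0$ for some $\alpha$. The dual $a$ of $\fib(b_\alpha)\to1$ lies in $\mathcal{I}$, and $\rho_c(a)$ is split injective. So $[c]\in Y$.

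Conversely, suppose that $\rho_cL\neq0$, and let $a\in\mathcal{I}$ have level $N$. By (B2), the idempotent $\sigma_{N,c}L$ is finite. So $\sigma_{N,c}(a)$ factors through a compact object $z$ killed by $\sigma_{N,c}L$. As $\rho_cL=1$, we have $\rho_{(b,1)}z=0$ for $b=(c_1,\dots,c_N)$. By \eqref{E:support}, the same holds for all $b$ in a Zariski neighbourhood of this point in $\mathbb{A}^N_E$. The image of $a$ at a point depends only on its first $N$ coordinates, and $\mathbb{A}^N_E\to\mathbb{A}^N_K$ is open. So a neighbourhood of $[c]$ misses $D(a)$, that is, $[c]\notin Z(a)$.

\emph{Step 2: $L$ kills every compact $z$ with $V(z)\subseteq Y$.}
The sets $V(z)\cap D(b_\alpha)$ are constructible and decreasing. By Step~1, their intersection is empty. Since the constructible topology is compact, one of them is empty. Fix such an $\alpha$, and let $N$ be a level for both $z$ and $b_\alpha$. Every $\rho_c$ annihilates $\colim_nz\otimes r_\alpha^{\otimes n}$, so this object of $\T_N$ is zero by \eqref{E:dade}. Thus $z\to z\otimes r_\alpha^{\otimes n}$ is zero for some $n$. Hence $z\to z\otimes L^{\otimes n}=z\otimes L$ is zero, and $z\otimes L=0$.

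We obtain a morphism of idempotents $f\to L$. By Step~1 and \eqref{E:support}, every $\rho_c$ sends it to an isomorphism.

\emph{Step 3: every $a\in\mathcal{I}$ dies in $f$.}
Let $a$ have level $N$. Let $\sigma=\sigma_{N,c}$, where the $c_i$ are algebraically independent. Applying \eqref{E:dade} to the target of $\sigma$, we see that $\sigma f\simeq\sigma L$. So $\sigma(a)$ dies in $\sigma f$, and therefore in $\sigma f_{a'}$ for some $a'\in\mathcal{I}$. By Lemma~\ref{L:generic}, $a$ dies in $f_{a'}$.

\emph{Step 4: conclusion.}
Let $x$ be compact. An element of $\pi_0(x\otimes f)$ is represented by a morphism $1\to x\otimes r$, where $r$ is a compact object under $1$ with $f\simeq r\otimes f$. So Step~3 says that $\pi_*(x\otimes f)\to\pi_*(x\otimes L)$ is injective. By passage to filtered colimits, this holds for every object $x$. Taking $x=e_L$ gives $e_L\otimes f=0$, so $f\to L$ is invertible.
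\end{proof}

\subsection{Adding a torus}

\begin{corollary}\label{C:commutative}
Let $k$ be algebraically closed. Let $G=A\rtimes T$, where $A$ is a commutative unipotent group scheme of finite type over $k$ and $T$ is a torus. Then $\IP(BG)$ is telescoping.
\end{corollary}
\begin{proof}
For every extension $E/k$, the category $\IP(BA_E)$ is equivalent to some $\T_N$ or $\T_\infty$ over $E$. The equivalence preserves the unit but need not be monoidal. This is harmless: the unit generates, so all thick subcategories of compact objects and all localizing subcategories are tensor ideals \cite[Cor.~2.2]{HR17b}. So $\IP(BA_E)$ is telescoping and satisfies (B3). We may take supports in the spectrum of $H^{\mathrm{ev}}(A_E,E)$, which is homeomorphic to $\Spec S$. By Nakayama's lemma, $V(\Kos(\mathfrak a))=V(\mathfrak a)$ for every finite set $\mathfrak a$ of homogeneous elements, whichever tensor product is used.

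Restriction from $G$ to $A$ is conservative, since $1$ is a summand of $\Orb(G/A)$. Let $L$ be an idempotent of $\IP(BG)$, and let $L_A$ be its restriction. It suffices to show that every $\Kos(\mathfrak a)$ killed by $L_A$ is killed by the restriction of $L^\fin$.

Let $\tau\in T(E)$ be the generic point, where $E=k(T)$. Conjugation by $\tau$ preserves the finite idempotent $(L_A)_E$. So there is a $\Kos(\mathfrak b)$ killed by $L_A$ such that $\tau V(\mathfrak a)_E\subseteq V(\mathfrak b)_E$. Let $\mathfrak b'$ be the set of weight components of the elements of $\mathfrak b$. The values at $\tau$ of the characters of $T$ are linearly independent over $k$, and $E/k$ is separable. It follows that
\[
V(\mathfrak a)\subseteq V(\mathfrak b')\subseteq V(\mathfrak b).
\]
The elements of $\mathfrak b'$ are morphisms from $1$ to shifts of characters of $G$, so $\Kos(\mathfrak b')$ lifts to $\Perf(BG)$. By the second inclusion, the lift is killed by $L$, hence by $L^\fin$. The first inclusion finishes the proof.
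\end{proof}

\section{Commutators}\label{S:commutators}
In this section, $k$ is algebraically closed and $G=U\rtimes T$, where $T$ is a torus and $U$ is a non-commutative unipotent group scheme of finite type over $k$.

\subsection{Relations in cohomology}
Let $\zeta\in H^2(\Ga,k)$ be the class of the Witt vectors of length two. For $\eta\in\Hom(U,\Ga)\subseteq\Orb(U)$, put
\[
\lambda_i(\eta)=[\eta^{p^i}]\in H^1(U,k),\qquad\zeta_i(\eta)=(\eta^{p^i})^*\zeta\in H^2(U,k).
\]
Both are additive in $\eta$. For a scalar $c$, we have $\lambda_i(c\eta)=c^{p^i}\lambda_i(\eta)$ and $\zeta_i(c\eta)=c^{p^{i+1}}\zeta_i(\eta)$. The same holds after base change to any $k$-algebra. If $\eta$ is a $T$-eigenvector, we view these classes as morphisms in $\Perf(BG)$ from $1$ to shifts of characters.

The Hochschild complex is a cosimplicial commutative ring, so $H^*(U,k)$ carries natural $p$-linear Steenrod operations $P^n$ and $\beta P^n$ \cite{May70,Wil81}. For $p=2$, these stand for $Sq^{2n}$ and $Sq^{2n+1}$. They satisfy the usual Cartan and instability formulas. Moreover $P^0\lambda_i=\lambda_{i+1}$ and, with a suitable sign for $\zeta$, $\beta P^0\lambda_i=\zeta_i$.

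The $G$-module $\Hom([U,U],\Ga)$ is non-zero, so it contains a $U$-invariant $T$-eigenvector $\chi$. Then
\[
\omega(g,h)=\chi([g,h])
\]
is a non-zero bi-additive function on $U\times U$. It is antisymmetric and is a $T$-eigenvector. Let $W\subseteq\Hom(U,\Ga)$ be the smallest subspace with $\omega\in W\otimes W$. It is stable under $T$. For any basis $\eta_1,\dots,\eta_d$ of $W$ consisting of eigenvectors, we have
\[
\omega=\sum_a\eta_a\otimes\theta_a,
\]
where $\theta_1,\dots,\theta_d$ is another such basis.

The following calculation goes back to Serre \cite{Ser65} for finite groups and to Wilkerson \cite{Wil81} for Hopf algebras.

\begin{lemma}\label{L:relations}
For $i\geq0$ and $0\leq j\leq i+1$, we have in $H^*(U,k)$:
\[
\sum_a\zeta_i(\eta_a)^p\lambda_{i+2}(\theta_a)=0,\qquad
\sum_a\zeta_i(\eta_a)^p\zeta_j(\theta_a)^{p^{i+1-j}}=0.
\]
\end{lemma}
\begin{proof}
Let $\bar U=U/[U,U]$. Pushing out along $\chi$ gives a central extension of $\bar U$ by $\Ga$. As $\bar U$ is affine, it is described by a cocycle $\alpha\in\Orb(\bar U)^{\otimes2}$. The class of $\alpha$ inflates to zero on $U$, and $\omega(g,h)=\alpha(g,h)-\alpha(h,g)$. In particular, $\omega=\sum c_{ab}\eta_a\otimes\eta_b$ with $(c_{ab})$ alternating, even if $p=2$. The cocycle
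\[
\gamma=\alpha-\sum_{a<b}c_{ab}\,\eta_a\otimes\eta_b
\]
is symmetric. So its class is primitive in the Hopf algebra $H^*(\bar U,k)$.

Thus $\beta P^0(P^0)^i[\gamma]$ is primitive of degree $3$. It is decomposable, because $H^*(\bar U,k)$ is generated in degrees $1$ and $2$ by \S\ref{S:commutative}. A decomposable primitive element is a $p$-th power \cite[Prop.~4.21]{MM65}, and there is no non-zero $p$-th power in degree $3$. So this class is zero. Applying $\beta P^0(P^0)^i$ to $[\alpha]$ now gives
\[
\sum_a\zeta_i(\eta_a)\lambda_{i+1}(\theta_a)=0\quad\text{in }H^*(U,k).
\]
Apply $P^1,P^p,\dots,P^{p^{r-1}}$ in turn, and then $\beta P^{p^r}$. By the Cartan and instability formulas, we obtain for all $i,r\geq0$
\[
\sum_a\zeta_i(\eta_a)^{p^r}\lambda_{i+r+1}(\theta_a)=0,\qquad
\sum_a\zeta_i(\eta_a)^{p^{r+1}}\zeta_{i+r+1}(\theta_a)=0.
\]
These contain the first relation of the lemma, and the second for $j=i+1$. The second holds for $j=i$ because $(c_{ab})$ is alternating. For $j<i$, we have $\sum_a\zeta_j(\eta_a)^{p^{i-j}}\zeta_i(\theta_a)=0$. This expression is $p^{i+1}$-linear in both $\eta_a$ and $\theta_a$, so by antisymmetry we may exchange them. Raising to the $p$-th power gives the result.
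\end{proof}

\subsection{An action without fixed points}
Let $\Ga\rtimes\Gm$ act on the affine line with coordinate $s$. Let $\mathcal{P}_m$ be the module of polynomials of degree at most $m$, and put $\zeta_j=\zeta_j(\mathrm{id})$.

\begin{lemma}\label{L:polynomials}
The object $\Kos(\zeta_0,\dots,\zeta_{n-1})$ lies in the thick tensor ideal of $\Perf(B(\Ga\rtimes\Gm))$ generated by $\mathcal{P}_{p^n-1}$.
\end{lemma}
\begin{proof}
Up to twists by characters, there is an exact sequence
\[
0\to k\to\mathcal{P}_{p-1}\xrightarrow{d/ds}\mathcal{P}_{p-1}\to k\to0.
\]
Its class in $H^2(\Ga,k)$ has weight $p$ and is non-zero on $\alpha_p$. So it is a non-zero multiple of $\zeta_0$. This proves the case $n=1$. The general case follows, because $\mathcal{P}_{p^n-1}$ is the tensor product of the Frobenius twists $\mathcal{P}_{p-1}^{(j)}$ for $0\leq j<n$.
\end{proof}

\begin{proposition}\label{P:noncentral}
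Suppose that $\IP(BH)$ is telescoping for every algebraically closed field $E\supseteq k$ and every subgroup $H\subsetneq G_E$. Then $\IP(BG)[\zeta_i(\eta_1)^{-1}]$ is telescoping for every $i\geq0$.
\end{proposition}
\begin{proof}
Put $\xi=\zeta_i(\eta_1)$ and $n=i+2$. Let $C=\Spec k[t_2,\dots,t_d]$ and $Y=C\times\Spec k[s]$, and put
\[
\varphi=\theta_1+t_2\theta_2+\dots+t_d\theta_d.
\]
Let $U$ act trivially on $C$, and on $Y$ by $s\mapsto s+\varphi$. Give the coordinates the weights for which $\varphi$ and $s$ are $T$-eigenvectors of the same weight. Then $G$ acts on $C$ and $Y$ by affine-linear maps, and we have morphisms
\[
[Y/G]\xrightarrow{\ q\ }[C/G]\xrightarrow{\ b\ }BG.
\]

The $\theta_a$ are linearly independent, so $G$ fixes no geometric point of $Y$. The stack $[Y/G]$ is smooth over $k$. By Theorem~\ref{main:gerbes} and Lemma~\ref{L:closure}, $\IP([Y/G])$ is telescoping.

The characters of $G$ generate $\Perf([Y/G])$ and $\Perf([C/G])$ as thick subcategories. To see this, extend coherent sheaves to the projective closure of $Y$ or $C$, use the projective bundle formula, and filter representations of $G$ by characters. So, in applying Lemma~\ref{L:descent} to $q$ or $b$, we need only check that the pushforward of $w$ itself is compact.

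We invert $\xi$ in all three categories. On $[C/G]$, put
\[
r_a=\xi\,t_a^{p^{i+1}}-\zeta_i(\eta_a)\quad(2\leq a\leq d),\qquad z=\Kos(r_2,\dots,r_d).
\]
The $r_a$ are $T$-eigenvectors because $\omega$ is one. Lemma~\ref{L:relations} gives
\[
\xi^p\lambda_n(\varphi)=\sum_{a\geq2}r_a^p\lambda_n(\theta_a),\qquad
\xi^p\zeta_j(\varphi)^{p^{i+1-j}}=\sum_{a\geq2}r_a^p\zeta_j(\theta_a)^{p^{i+1-j}}\quad(j<n).
\]
Each $r_a^p$ acts as zero on $z$. Hence $\lambda_n(\varphi)\otimes z=0$, and $\zeta_0(\varphi),\dots,\zeta_{n-1}(\varphi)$ act nilpotently on $z$.

We first descend along $q$. The affine line bundle $q$ defines a morphism $[C/G]\to B(\Ga\rtimes\Gm)$, along which we pull back the $\mathcal{P}_m$. Then $q_*1=\colim\mathcal{P}_m$. The subbundle $\mathcal{V}\subseteq\mathcal{P}_{p^n}$ spanned by $1$ and $s^{p^n}$ is an extension of a character $\ell$ by $1$, with class $\pm\lambda_n(\varphi)$. So $z\otimes\mathcal{V}\to z\otimes\ell$ has a section. By adjunction, the section gives a morphism $v\colon q^*(z\otimes\ell)\to q^*z$.

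The morphism $q_*v$ is the colimit of maps $z\otimes\ell\otimes\mathcal{P}_m\to z\otimes\mathcal{P}_{m+p^n}$, and these induce isomorphisms on leading coefficients. By induction on $m$, they induce isomorphisms onto $z\otimes(\mathcal{P}_{m+p^n}/\mathcal{P}_{p^n-1})$. Therefore
\[
q_*\cone(v)\simeq z\otimes\mathcal{P}_{p^n-1}.
\]
This object is compact, so it lies in $\Tel(\IP([C/G])[\xi^{-1}])$ by Lemma~\ref{L:descent}. By Lemma~\ref{L:polynomials}, so does $z\otimes\Kos(\zeta_0(\varphi),\dots,\zeta_{n-1}(\varphi))$. Since the $\zeta_j(\varphi)$ are nilpotent on $z$, so does $z$.

We now descend along $b$. Put $R=H^*(U,k)[\xi^{-1}]$. Up to a unit, $r_a$ is a monic polynomial in $t_a$ over $R$. So the $r_a$ form a regular sequence and, up to a shift,
\[
\bigoplus_\ell\Hom^*(\ell,b_*z)=R[t_2,\dots,t_d]/(r_2,\dots,r_d),
\]
where $\ell$ runs over the characters of $G$. This module has a finite non-empty basis of monomials over $R$. Hence $b_*z$ is a non-empty finite direct sum of shifts of characters. By Lemma~\ref{L:descent} it lies in $\Tel(\IP(BG)[\xi^{-1}])$, and so does the unit.
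\end{proof}

\section{The telescope conjecture for groups and stacks}\label{S:main}
Condition $(*)$ says, in positive characteristic, that the unipotent radical of a Borel subgroup of $(G_{\bar k})^0_\red$ is commutative. So it is preserved by field extensions. It clearly passes to subgroups.

\begin{theorem}\label{T:groups}
Let $G$ be an affine group scheme of finite type over an algebraically closed field $k$ of characteristic $p$. If $G$ satisfies $(*)$, then $\IP(BG)$ is telescoping.
\end{theorem}
\begin{proof}
Embed $G$ in $\mathrm{GL}_n$, and let $\mathrm{Fl}$ be the variety of complete flags. The morphism $q\colon[\mathrm{Fl}/G]\to BG$ is smooth and projective, and $q_*1=1$. By Lemma~\ref{L:descent}, it is enough to treat $[\mathrm{Fl}/G]$. By Theorem~\ref{main:gerbes} and Lemma~\ref{L:closure}, it is enough to treat its geometric stabilizers. So we may assume that $G$ is a group of upper triangular matrices.

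For such groups, over all algebraically closed fields at once, we argue by induction on the dimension of $G$ and then on the length of $G/G^0_\red$. Thus the theorem holds for every subgroup $H\subsetneq G_E$, where $E\supseteq k$ is algebraically closed.

Let $U\subseteq G$ be the subgroup of unitriangular matrices, so that $G/U$ is diagonalizable. Let $G'$ be the preimage in $G$ of the torus $(G/U)^0_\red$. Then $BG'\to BG$ is finite and flat, and $1$ is a summand of $\Orb(G/G')$. If $G'\neq G$, we conclude by Lemma~\ref{L:descent}. So we may assume that $G/U$ is a torus. A maximal torus $T$ of $G_\red$ then maps isomorphically onto it, and $G=U\rtimes T$.

If $U$ is commutative, Corollary~\ref{C:commutative} applies. Otherwise, choose $\omega\in W\otimes W$ as in \S\ref{S:commutators}. By $(*)$, the group $A=U^0_\red$ is commutative, so $\omega$ vanishes on $A\times A$. Since $\omega\neq0$, the $T$-equivariant map $W\to\Hom(A,\Ga)$ is not injective. Choose the basis of $W$ so that $\eta_1$ vanishes on $A$.

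The image of $\eta_1$ is then a finite subgroup of $\Ga$, of order $p^m>1$. Put $H=\ker(\eta_1)\rtimes T$. The $G$-module $\Orb(G/H)$ is the pullback of $\mathcal{P}_{p^m-1}$ along the homomorphism $G\to\Ga\rtimes\Gm$ defined by $\eta_1$. By induction and Lemma~\ref{L:descent}, it lies in $\Tel(\IP(BG))$. By Lemma~\ref{L:polynomials}, so does
\[
\Kos(\zeta_0(\eta_1),\dots,\zeta_{m-1}(\eta_1)).
\]
By Proposition~\ref{P:noncentral}, each localization $\IP(BG)[\zeta_i(\eta_1)^{-1}]$ is telescoping. Corollary~\ref{C:koszul} completes the proof.
\end{proof}

\begin{remark}\label{R:open}
Condition $(*)$ was used only to find an $\eta_1$ with finite image. Proposition~\ref{P:noncentral} does not need it. For the group of unitriangular $3\times3$ matrices, every non-zero element of $W$ is surjective. The locus that remains is then cut out by infinitely many classes $\zeta_i(\eta_1)$, and Corollary~\ref{C:koszul} does not apply.
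\end{remark}

We finish by deducing the remaining theorems of the introduction.

\begin{proof}[Proof of Theorem~\ref{main:stack}]
By Theorem~\ref{main:gerbes} and Lemma~\ref{L:closure}, it suffices to treat $BG$, where $G$ is a geometric stabilizer of $X$. In positive characteristic, this is Theorem~\ref{T:groups}. In characteristic zero, $\IP(BG)=\Dqc(BG)$, and this category is telescoping for every affine algebraic group $G$ by \cite[Thm.~A]{HR17b}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:equivariant}]
The linearization embeds $V$ equivariantly as a closed subscheme of a $G$-stable open subscheme $V'$ of a projective space. The stack $[V'/G]$ is smooth and of finite type over the field, even when $G$ is not smooth. The stabilizers of $[V/G]$ are subgroups of base changes of $G$, so they satisfy $(*)$. By Theorem~\ref{main:stack}, $\mathsf{I}$ is surjective. It is injective, with left inverse $\mathsf{C}$, by \cite[Cor.~2.1]{HR17b}. Since $\Perf^G(V)$ is rigid, its thick tensor ideals are radical, and they correspond to Thomason subsets by \cite[Thm.~4.10]{Bal05}.
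\end{proof}

\end{document}
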